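\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of curvature estimates]
{A short proof of the curvature estimates for submanifolds with
prescribed Gauss image and mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xin's interior estimate
$$\sup_{D_R(x)}|B|^2\le\frac{C}{R^2}$$
for $n$-dimensional graphs in $\R^{n+m}$ whose slope is less than $2$, or
whose Gauss image lies in a geodesic ball of radius
$\frac{\sqrt2}{4}\pi$. The proof works in every dimension, and $C$ depends
only on $n$, $m$, $R\sup|H|$ and $R^2\sup|\nabla H|$.
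\end{abstract}

\subjclass[2020]{53A07, 53A10, 49Q05}
\maketitle

\section{Introduction}

By a theorem of Moser \cite{m}, an entire minimal graph of codimension one
with bounded gradient is a plane. In higher codimension the cones of
Lawson--Osserman \cite{l-o} show that a gradient bound does not even give
regularity, so the Gauss image must be restricted further.
Hildebrandt--Jost--Widman \cite{h-j-w} and Jost--Xin \cite{j-x} proved
Bernstein type theorems under such restrictions. Xin \cite{x} obtained local
versions for graphs whose mean curvature need not vanish.

For a smooth $n$-dimensional submanifold $S\subset\R^{n+m}$, write $B$ for the
second fundamental form, $H=\tr B$ for the mean curvature vector, and
$$D_R(x)=\{p\in S:\ |p-x|\le R\},\qquad x\in S.$$
When $S$ is the graph of $f:\Omega\subset\R^n\to\R^m$, its slope is
$\Delta_f=\det(I+Df^TDf)^{1/2}$. The two hypotheses considered in \cite{x} are:
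\begin{itemize}
\item[(G1)] the Gauss map $\gamma$ takes values in an open geodesic ball of
radius $\frac{\sqrt2}{4}\pi$ in the Grassmannian $\mathbf G_{n,m}$;
\item[(G2)] $\Delta_f<2$.
\end{itemize}
Under (G1), let $\rho$ be the distance from the center of the ball and put
$E=(\frac{\sqrt2}{4}\pi-\rho\circ\gamma)^{-2}$. Under (G2), put
$E=(2-\Delta_f)^{-(\frac32+\frac1s)}$ with $s=\min(m,n)$.

\begin{thm}[{\cite[Theorems 1.6 and 1.7]{x}}]\label{xin}
Let $S$ be the graph of a smooth map $f:\Omega\to\R^m$, $m\ge2$, and let
$D_{2R}(x)$ be compact.
\begin{enumerate}
\item If {\rm (G1)} holds and $2\le n\le6$, or {\rm (G2)} holds and
$2\le n\le5$, then
$$\sup_{D_R(x)}|B|^2\le CR^{-2}.$$
\item If {\rm (G1)} or {\rm (G2)} holds, $n$ is arbitrary and $R\ge1$, then
with a constant $a<1$
$$\sup_{D_R(x)}|B|^2\le CR^{-a}\sup_{D_{2R}(x)}E.$$
\end{enumerate}
Here $C$ depends on $n$, $m$, $R\sup|H|$, $R^2\sup(|\nabla H|+\lambda_1)$ and
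$R^3\sup\lambda_2$, the suprema being taken over $D_{2R}(x)$.
\end{thm}

The functions $\lambda_1,\lambda_2\ge0$ are error terms built from the tension
field of $\gamma$ and from $\nabla^2H$. They will play no role below. For the
condition $R\ge1$, see Remark \ref{scale}.

The proof in \cite{x} combines a Simons inequality, a refined Kato inequality,
Hessian estimates on the Grassmannian, $L^p$ estimates in the manner of
\cite{s-s-y} and \cite{e-h}, and the mean value inequality of \cite{f-w}. We
use none of these, and we obtain the following stronger statement.

\begin{thm}\label{main}
Let $S\subset\R^{n+m}$ be a smooth $n$-dimensional submanifold, $P_0$ an
$n$-plane, and let $D_{2R}(x)$ be compact. Suppose that on $D_{2R}(x)$ the
Jordan angles $\theta_1,\dots,\theta_n$ between $TS$ and $P_0$ satisfy
\begin{equation}\label{G}
\tan\theta_i\le L,\qquad \tan\theta_i\tan\theta_j\le1\quad(i\ne j),
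\end{equation}
and that $R|H|+R^2|\nabla H|\le K$ there. Then
$$\sup_{D_R(x)}|B|^2\le\frac{C(n,m,L,K)}{R^2}.$$
\end{thm}

Each of (G1) and (G2) implies \eqref{G} with an absolute constant $L$. Thus
part (1) of Theorem \ref{xin} holds for all $n$, and it contains part (2).

\begin{rem}\label{scale}
The restriction $R\ge1$ is not written in \cite{x}, but a lower bound on $R$ is
necessary in part (2). When a nonflat minimal graph is shrunk together with
$R$, the left side grows like $R^{-2}$, while $C$ and $E$ do not change.
Theorem \ref{main} gives the scale-invariant form $a=2$ for all $R>0$. Our
constant comes from a compactness argument and is not explicit.
\end{rem}

The proof reduces Theorem \ref{main} to a Bernstein type theorem by the usual
point selection and rescaling (compare \cite{wh}). That Bernstein theorem is
known. M.-T.~Wang \cite{w2} proved it when
$\tan\theta_i\tan\theta_j\le1-\delta$, using tangent cones and Allard's
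theorem. Jost--Xin--Yang \cite{j-x-y} treated $\Delta_f\le\beta_0<3$ by a long
analysis of a quadratic form and an iteration for harmonic maps.
Ding--Jost--Xin \cite{d-j-x} allowed any bound below $\sqrt2$ for the products,
by varifold methods.

Our contribution is a direct route that avoids this machinery. We start from
the formula for the Laplacian of $\log\Delta_f$ due to Fischer-Colbrie
\cite{fc} and Wang \cite{w2}. Two sums of squares then give
$\Delta\log\Delta_f\ge\frac14|B|^2$ under \eqref{G}, a case of an inequality
in \cite{d-j-x}. Next we adapt to stationary graphs, at large scales, an
argument of Wang \cite[\S4]{w1} for the mean curvature flow, which rests on
Huisken's monotonicity formula \cite{h}. Wang concludes with White's regularity
theorem, whereas here the case of equality in the formula is enough. The only
elliptic theory we use is interior Schauder theory for a single linear equation.

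\begin{rem}
Qiu--Xin \cite{q-x} state related estimates for the mean curvature flow, by a
maximum principle for $|B|^2e^{kv}$, where $1\le v<3$ is the slope and $k$ is
large. We do not rely on that argument. As we read the arXiv version, it
requires both $3(kv)^2e^{-kv}<\varepsilon$ and
$2\varepsilon<(k\varepsilon_0-3)e^{-3k}$ for a fixed $\varepsilon_0$, and these
are incompatible for large $k$.
\end{rem}

In \S2 we prove the differential inequality, and in \S3 the Bernstein type
theorem. Theorems \ref{main} and \ref{xin} are proved in \S4.

\section{A differential inequality for the slope}

Take $P_0=\R^n\times\{0\}$ and put $\Lambda=\sqrt{1+L^2}$. Let $M$ be the graph
of a smooth map $u$ from a domain of $\R^n$ to $\R^m$, and assume \eqref{G}.
The numbers $\sigma_i=\tan\theta_i$ are the singular values of $Du$, and the
volume element $v=\Delta_u=\prod_i\sec\theta_i$ satisfies $1\le v\le\Lambda^n$.

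In graph coordinates, $B(\partial_i,\partial_j)$ is the normal part of
$(0,\partial_{ij}u)$. The linear map $\Pi(\xi,\eta)=\eta-Du\,\xi$ annihilates
tangent vectors, so $\partial_{ij}u=\Pi B(\partial_i,\partial_j)$. With
$g=I+Du^TDu$ it follows that
\begin{equation}\label{graph}
\sum_{i,j}g^{ij}\partial_{ij}u=\Pi H,\qquad |D^2u|\le\Lambda^3|B|.
\end{equation}

\begin{lem}\label{sub}
If $M$ is minimal, then
$$\Delta\log v\ge\tfrac14|B|^2.$$
Moreover $|\nabla\log v|\le C|B|$ and $\Delta\log v\le C|B|^2$, where
$C=C(n,L)$.
\end{lem}

\begin{proof}
Fix $p\in M$. The singular value decomposition gives orthonormal bases
$\varepsilon_1,\dots,\varepsilon_n$ of $P_0$ and
$\varepsilon_{n+1},\dots,\varepsilon_{n+m}$ of $P_0^\perp$ such that
$$e_i=\cos\theta_i\,\varepsilon_i+\sin\theta_i\,\varepsilon_{n+i},\qquad
\nu_\alpha=-\sin\theta_\alpha\,\varepsilon_\alpha
+\cos\theta_\alpha\,\varepsilon_{n+\alpha}$$
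are orthonormal tangent and normal bases at $p$. Here $\theta_i=0$ for
$i>\min(m,n)$. Put $B_{ij}=B(e_i,e_j)$ and
$h_{\alpha ij}=\langle B_{ij},\nu_\alpha\rangle$. We set $h_{\alpha ij}=0$ when
an index is out of range, so that all three indices may run from $1$ to
$\max(m,n)$.

Extend the $e_i$ by parallel transport along geodesics from $p$, and regard
them as $\R^{n+m}$-valued functions. At $p$ the derivative of $e_i$ along $e_k$
is $B_{ik}$. By the Codazzi equation $\sum_k(\nabla_kB)_{ik}=\nabla_iH=0$, so
$$\Delta e_i=-\sum_{j,k}\langle B_{ik},B_{jk}\rangle e_j\qquad\text{at }p.$$
The $n\times n$ matrix $W=(\langle e_i,\varepsilon_j\rangle)$ has determinant
$1/v$. At $p$ it equals $\operatorname{diag}(\cos\theta_i)$, and
$$\big((\nabla_kW)W^{-1}\big)_{ij}=-\sigma_jh_{jik},\qquad
\tr\big((\Delta W)W^{-1}\big)=-|B|^2.$$
Differentiating $\log v=-\log\det W$ gives
$\nabla_k\log v=\sum_i\sigma_ih_{iik}$ and
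\begin{equation}\label{lap}
\begin{split}
\Delta\log v&=-\tr\big((\Delta W)W^{-1}\big)
+\sum_k\tr\Big[\big((\nabla_kW)W^{-1}\big)^2\Big]\\
&=|B|^2+\sum_{i,j,k}\sigma_i\sigma_j\,h_{ijk}h_{jik}.
\end{split}
\end{equation}
This proves the two upper bounds.

For the lower bound, put $T=\sum_{i,j,k} h_{ijk}h_{jik}$ and rewrite
\eqref{lap} as
$$\Delta\log v=\frac14\sum_{i,j,k}\Big[(1+\sigma_i\sigma_j)(h_{ijk}+h_{jik})^2
+(1-\sigma_i\sigma_j)(h_{ijk}-h_{jik})^2\Big].$$
The second term in the bracket vanishes if $i=j$, and is nonnegative by
\eqref{G} if $i\ne j$. Hence
$$\Delta\log v\ge\frac14\sum_{i,j,k}(h_{ijk}+h_{jik})^2=\frac12(|B|^2+T).$$
Since $h_{ijk}$ is symmetric in its last two indices,
$$0\le\sum_{i,j,k}(h_{ijk}+h_{jki}+h_{kij})^2=3|B|^2+6T.$$
Thus $T\ge-\frac12|B|^2$, and the lemma follows.
\end{proof}

\section{A Bernstein type theorem}

\begin{pro}\label{bern}
Let $M$ be the graph of a smooth map $u:\R^n\to\R^m$. If $M$ is minimal,
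satisfies \eqref{G} and has bounded second fundamental form, then $u$ is affine.
\end{pro}

\begin{proof}
We may assume $u(0)=0$. Let $X=X^T+X^N$ be the position vector, split into its
tangent and normal parts, and put
$$\Phi_t=(4\pi t)^{-n/2}e^{-|X|^2/4t},\qquad t>0.$$
From $\Delta|X|^2=2n$ and $\nabla|X|^2=2X^T$ we get
$(\partial_t-\Delta)\Phi_t=\frac{|X^N|^2}{4t^2}\Phi_t$. Therefore
\begin{equation}\label{mono}
\frac{d}{dt}\int_M\phi\,\Phi_t
=\int_M\Big(\Delta\phi+\phi\,\frac{|X^N|^2}{4t^2}\Big)\Phi_t
\end{equation}
whenever $\phi$, $\nabla\phi$ and $\Delta\phi$ are bounded. The Gaussian decay
of $\Phi_t$ on the Lipschitz graph $M$ justifies the integration by parts.

The dilated submanifold $M^t=t^{-1/2}M$ is the graph of
$u^t(y)=t^{-1/2}u(t^{1/2}y)$, and
\begin{equation}\label{theta}
\Theta(t):=\int_M\Phi_t
=(4\pi)^{-n/2}\int_{\R^n}e^{-(|y|^2+|u^t|^2)/4}\,\Delta_{u^t}\,dy\le\Lambda^n.
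\end{equation}
By \eqref{mono} with $\phi=1$, the function $\Theta$ is nondecreasing. We show
that it tends to $1$ at both ends. The Gaussian integral over a linear
$n$-plane is $1$. So, by dominated convergence in \eqref{theta},
$\Theta(t_k)\to1$ whenever $u^{t_k}$ converges pointwise to a linear map $A$
and $Du^{t_k}\to A$ almost everywhere. As $t\to0$ this happens with $A=Du(0)$.

For large $t$, take $\phi=\log v\ge0$ in \eqref{mono}. Lemma \ref{sub} shows
that this is allowed, and gives
$$\frac14\int_0^\infty\!\!\int_M|B|^2\Phi_t\,dt
\le\sup_{t>0}\int_M(\log v)\,\Phi_t\le\Lambda^n\log\Lambda^n.$$
Since $\int_1^\infty dt/t=\infty$, there are $t_k\to\infty$ with
$$\int_{M^{t_k}}|B|^2\Phi_1=t_k\int_M|B|^2\Phi_{t_k}\longrightarrow0.$$
On $M^{t_k}$ we have $|X|\le\Lambda|y|$, so \eqref{graph} yields
$D^2u^{t_k}\to0$ in $L^2_{\rm loc}(\R^n)$. The maps $u^{t_k}$ are $L$-Lipschitz
and vanish at $0$. By the Poincar\'e inequality, after passing to a
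subsequence, $Du^{t_k}$ converges to a constant matrix $A$ in $L^2_{\rm loc}$
and almost everywhere. By Arzel\`a--Ascoli, $u^{t_k}(y)\to Ay$ locally
uniformly. Hence $\Theta(t_k)\to1$.

It follows that $\Theta\equiv1$, and \eqref{mono} with $\phi=1$ forces
$X^N\equiv0$. This says that $u(y)=Du(y)\,y$, that is, $u^t$ does not depend
on $t$. Letting $t\to0$ gives $u(y)=Du(0)\,y$.
\end{proof}

\section{Proof of the main results}

We recall the interior Schauder estimate \cite[Corollary 6.3]{g-t}. If
$\sum a^{ij}\partial_{ij}w=F$ is uniformly elliptic on a ball, then the
$C^{2,1/2}$ norm of $w$ on a smaller concentric ball is bounded in terms of
$n$, the two radii, the ellipticity constants, $\sup|w|$ and the $C^{0,1/2}$
norms of $a^{ij}$ and $F$. If $a^{ij},F\in C^{k,1/2}$, then
$w\in C^{k+2,1/2}$ in the interior \cite[Theorem 6.17]{g-t}.

\begin{proof}[Proof of Theorem \ref{main}]
After a dilation and a rotation, $R=1$ and $P_0=\R^n\times\{0\}$. If the
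theorem fails, there are submanifolds $S_k$ and points $x_k$ satisfying its
hypotheses with the same $n,m,L,K$, such that $\sup_{D_1(x_k)}|B|\to\infty$.

Let $p_k$ maximize $(2-|p-x_k|)\,|B|(p)$ on $D_2(x_k)$, and put
$$b_k=|B|(p_k),\qquad r_k=1-\tfrac12|p_k-x_k|,\qquad \ell_k=r_kb_k.$$
Then $b_k\ge\ell_k\ge\frac12\sup_{D_1(x_k)}|B|\to\infty$. On $D_{r_k}(p_k)$ we
have $2-|p-x_k|\ge r_k$, and hence $|B|\le2b_k$. Set $M_k=b_k(S_k-p_k)$. On the
compact set $D_{\ell_k}(0)\subset M_k$, condition \eqref{G} holds and
\begin{equation}\label{blow}
|B|\le2,\qquad |B|(0)=1,\qquad b_k|H|+b_k^2|\nabla H|\le K.
\end{equation}

On this set the differential of the projection $M_k\to P_0$ has an inverse of
norm at most $\Lambda$. So for $|y|<\ell_k/\Lambda$, the segment from $0$ to
$y$ lifts to a curve in $M_k$ starting at $0$. Indeed, the lift solves an
ordinary differential equation and has length less than $\ell_k$, so it cannot
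leave the compact set. Its endpoint $(y,f_k(y))$ depends smoothly on $y$. Thus
$D_{\ell_k}(0)$ contains the graph of a smooth $L$-Lipschitz map $f_k$, with
$f_k(0)=0$, defined on a ball whose radius tends to infinity.

By \eqref{graph} and \eqref{blow}, $D^2f_k$ is uniformly bounded. The
coefficients of the equation $\sum g^{ij}\partial_{ij}f_k=\Pi H$ are therefore
uniformly elliptic and uniformly Lipschitz. The right side is uniformly bounded
in $C^1$, because the derivative of $H$ as an $\R^{n+m}$-valued function is
bounded by $|\nabla H|+|H||B|$. The Schauder estimate, applied to each
component, bounds $f_k$ in $C^{2,1/2}$ on every fixed ball.

A subsequence then converges in $C^2_{\rm loc}$ to a map $u:\R^n\to\R^m$ of
class $C^{2,1/2}_{\rm loc}$. By \eqref{blow} its graph is minimal, so
$\sum g^{ij}\partial_{ij}u=0$, and $u$ is smooth by repeated use of the
regularity statement above. The graph satisfies \eqref{G}, $|B|\le2$ and
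$|B|(0)=1$. This contradicts Proposition \ref{bern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xin}]
Under (G1), let $P_0$ be the center of the ball. Then
$\rho\circ\gamma=(\sum_i\theta_i^2)^{1/2}<\frac{\sqrt2}{4}\pi$, so
$$\theta_i<\frac{\sqrt2}{4}\pi,\qquad
\theta_i+\theta_j\le\sqrt2\,\rho\circ\gamma<\frac\pi2\quad(i\ne j).$$
Under (G2), let $P_0=\R^n\times\{0\}$. Then $\sigma_i<\sqrt3$ and, for $i\ne j$,
$$(1+\sigma_i\sigma_j)^2\le(1+\sigma_i^2)(1+\sigma_j^2)\le\Delta_f^2<4.$$
In both cases \eqref{G} holds with $L=\tan(\frac{\sqrt2}{4}\pi)>\sqrt3$.
Theorem \ref{main}, with $K=R\sup|H|+R^2\sup(|\nabla H|+\lambda_1)$, gives
part (1) in every dimension. Part (2) follows, because $E\ge8/\pi^2$ in both
cases and $R^{-2}\le R^{-a}$ for $R\ge1$ and every $a\le2$.
\end{proof}

\end{document}
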